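\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{op}{Open Problem}
\newcommand{\EXP}{\mathrm{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\eps}{\varepsilon}

\title{\MakeUppercase{Memoryless Routing in Convex Subdivisions:}\\
       \MakeUppercase{Random Walks have the Optimal Constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A routing algorithm is \emph{memoryless} if each of its moves depends only on
the coordinates of the current vertex, of its neighbours and of the target,
and on fresh random bits. Chen, Devroye, Dujmovi\'c and Morin proved that
every such algorithm needs $\Omega(n^2)$ expected steps on some $n$-vertex
convex subdivision. The current paper finds the optimal leading constant.
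Every memoryless algorithm needs $\frac{96}{181}n^2-O(n)$ expected steps on
some convex subdivision, and a random walk never needs more than
$\frac{96}{181}n^2+O(n)$. For algorithms that use a bounded number of random
bits per step, the optimal constant is $1$, and it is attained with a single
bit per step. The last result answers a question of Chen \etal
\end{abstract}

\section{Introduction}

In geometric routing, the vertices of a network are points in the plane, and
one tries to replace routing tables by the information contained in the
coordinates. The most restrictive form of this idea is memoryless routing. A
\emph{(randomized) memoryless} routing algorithm $\A$ assigns to every vertex
$v$, target $t$ and set $N(v)$ of neighbours a probability distribution on
$N(v)$. A packet at $v$ is forwarded according to this distribution,
independently of its past. The assignment is arbitrary; we assume no
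continuity, measurability or invariance.

What such algorithms can do depends on the class of networks. Bose and Morin
\cite{bm04} give deterministic memoryless algorithms for Delaunay and regular
triangulations, and Bose \etal\ \cite{b02} give one for all triangulations.
The latter paper also shows that there is none for convex
subdivisions.\footnote{A \emph{convex subdivision} is a plane straight-line
graph in which each inner face, and the complement of the outer face, is a
convex polygon. As in \cite{cddm}, angles of $180^\circ$ are permitted. Every
convex subdivision is 2-connected.} A little randomness or a little memory
restores delivery: \textsc{Random-Compass} \cite{b02} uses one random bit per
step, and an algorithm of Bose \etal\ \cite{b15} uses one state bit carried by
the packet.

Let $T_\A(n)$ be the supremum, over all $n$-vertex convex subdivisions and all
sources $s$ and targets $t$, of the expected number of steps taken by $\A$.
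Chen, Devroye, Dujmovi\'c and Morin \cite{cddm} prove that
$T_\A(n)=\Omega(n^2)$ for every memoryless $\A$, and that
\textsc{Random-Compass} takes exponential time. A random walk takes $O(n^2)$
steps, so it is optimal up to a constant factor. Their result, which to our
knowledge has not been improved, leaves room for an algorithm that uses the
coordinates to run many times faster than a random walk. They also ask whether
quadratic time is possible with $O(1)$ random bits per step
\cite[Open Problem~2]{cddm}.

In the current paper we show that the coordinates do not even improve the
leading constant. For every memoryless algorithm $\A$ and all sufficiently
large $n$,
\[
  T_\A(n)\ \ge\ \tfrac{96}{181}\,n^2-O(n),
  \qquad\text{whereas}\qquad
  T_{\text{random walk}}(n)\ =\ \tfrac{96}{181}\,n^2+O(n)
\]
(Theorems~\ref{thm:walk} and~\ref{thm:lower}). The constants in the error
terms are absolute, but the meaning of ``sufficiently large'' depends on
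$\A$. We also give a memoryless algorithm that uses one random bit per step
and takes at most $(n-1)^2$ expected steps (Theorem~\ref{thm:slit}), and we
show that every algorithm with a bounded number of random bits per step needs
$(1-o(1))n^2$ (Theorem~\ref{thm:lower}).

Several ideas come from earlier work. Long paths of degree 2 vertices, and
their arrangement as spokes around $t$, are from \cite{cddm}. Turning back at
a fixed ray from $t$ is from the state-bit algorithm of \cite{b15}. The last
step of our lower bound is a Ramsey theorem for point sets due to Balko
\etal\ \cite{bklp}. Sharp constants for hitting times are known for general
graphs \cite{bw90} and for regular graphs \cite{zhu}; like Zhu \cite{zhu}, we
sort the vertices by voltage and use local estimates on cuts. One of the three
parts of our extremal graph is the square of a path, whose resistances are
computed in \cite{bef}. For the standard facts on random walks and electrical
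networks that we use, see \cite[Chapter~2]{lp16}.

\section{A One-Bit Repair of Random-Compass}

Put $t$ at the origin, and let $\theta(v)\in[0,2\pi)$ be the polar angle of
$v$. The algorithm \textsc{Slit-Compass} acts as follows at a vertex $v\ne t$.
If an edge leaves $v$ in the direction of $t$, the packet takes it. Otherwise,
the segment $vt$ starts into an inner face $F(v)$. The two edges of $F(v)$ at
$v$ lead counterclockwise and clockwise around $t$, to neighbours $v^+$ and
$v^-$ that can be recognized from the coordinates. The move to $v^+$ is
\emph{allowed} if $\theta(v^+)>\theta(v)$, and the move to $v^-$ is allowed if
$\theta(v^-)<\theta(v)$. The packet chooses uniformly among the allowed moves.
Thus, this is \textsc{Random-Compass} in a plane that has been slit along a
ray.

A convex face lies in a closed halfplane whose boundary contains $t$. A path
along its boundary that always moves counterclockwise around $t$ therefore
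crosses the slit at most once. In particular, at least one of the two moves at
$v$ is allowed.

Let $D$ be the directed graph of all moves that the packet can make. We claim
that $D$ has no simple directed cycle of length 3 or more. Such a cycle would
be a simple polygon on which $\theta$ is continuous, with extreme values
$\theta_0<\theta_1$, and every point outside the sector
$\theta_0\le\theta\le\theta_1$ would be exterior to it. On the ray
$\theta=\theta_1$, the cycle either has an edge, which is directed towards
$t$, or has a vertex $v$ both of whose cycle edges lead clockwise. In the
second case the outgoing edge is $vv^-$, which makes the smaller angle with
$vt$. In both cases the interior of the polygon is on the left of the cycle.
The same argument at $\theta_0$ puts the interior on the right, a
contradiction.

It follows that each strong component of $D$ is a path $u_1,\ldots,u_k$ with
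$u_{i+1}=u_i^+$ and $u_i=u_{i+1}^-$. If $k\ge2$, then
$F(u_i)=F(u_{i+1})$, since both are the face on $t$'s side of $u_iu_{i+1}$.
Hence $u_1^-,u_1,\ldots,u_k,u_k^+$ runs along a single face, and at least one
of the moves to $u_1^-$ and $u_k^+$ is allowed. The packet performs a
symmetric walk on this path, with an exit at one or both ends, and leaves
after at most $k^2$ expected steps. It leaves a single-vertex component other
than $\{t\}$ in one step, and it never returns to a component that it has
left. Summing over the components, we obtain:

\begin{theorem}\label{thm:slit}
\textsc{Slit-Compass} is memoryless, uses at most one random bit per step, and
routes between any two vertices of an $n$-vertex convex subdivision in at most
$(n-1)^2$ expected steps.
\end{theorem}

\section{The Worst Case for a Random Walk}

In this section we find the largest hitting time in a 2-connected planar
graph. A walk is slow when there is much resistance near $t$ and there are
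many edges far from $t$. We first determine how many edges and how much
resistance a given number of vertices can supply together. We then optimize,
and give a graph that attains the optimum.

\subsection{Edges and Resistance}

Let $G=(V,E)$ be a 2-connected planar graph with $n$ vertices. Regard its
edges as unit resistors, send a unit current from $s$ to $t$, and let $U$ be
the voltage, with $U(t)=0$. The expected time for a random walk to go from $s$
to $t$ is $\sum_v\deg(v)U(v)$.

Number the vertices $s=1,2,\ldots,n=t$ by non-increasing voltage, and call
$g_k=U(k)-U(k+1)$ the $k$th \emph{gap}. A pair $\{i,j\}$ with $i<j$
\emph{spans} the gaps $i,\ldots,j-1$. The currents in the edges spanning any
one gap add up to 1, so every current and every gap is at most 1. A pair is
\emph{short} if it spans at most three gaps, and it is \emph{nested} in
another pair if every gap that it spans is spanned by the other.

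\begin{lemma}\label{lem:hall}
There is an injection $e\mapsto e^*$ from $E$ to the short pairs such that
$e^*$ is nested in $e$.
\end{lemma}

\begin{proof}
Let $J$ be a family of pairs that is closed under taking nested pairs. By
Hall's theorem, it suffices to show that a planar graph with all its edges in
$J$ has no more edges than $J$ has short pairs. We use induction on $n$. The
vertices paired with $n$ in $J$ are $n-d,\ldots,n-1$ for some $d$. Any two of
them form a pair in $J$, and $\min\{3,d\}$ short pairs of $J$ contain $n$. If
$n$ has degree at most 3, delete it. Otherwise, its neighbours induce an
outerplanar graph, so one of them has at most two neighbours in common with
$n$. Contract $n$ into this neighbour and discard duplicate edges. In both
cases at most $\min\{3,d\}$ edges are lost, and what remains is planar and has
its edges in $J$.
\end{proof}

The next lemma is the numerical part of the argument. Given numbers arranged
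in a cycle, a \emph{single}, \emph{double} or \emph{triple} is a block of one,
two or three consecutive positions, and $\ell(e)$ is the sum of the numbers in
the block $e$.

\begin{lemma}\label{lem:cyclic}
Let $N\ge7$ non-negative numbers with sum $r$ be arranged in a cycle, and let
$\frac1{10}\le\mu\le\frac9{70}$. Let $H$ consist of all doubles, and of those
singles and triples for which $\ell(e)^2<\mu$. Then
\[
  2r+\sum_{e\in H}\bigl(\mu-\ell(e)^2\bigr)\le\bigl(2\mu+\tfrac15\bigr)N .
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of singles not in $H$, let $B$ be the set of triples in
$H$, and let $Y$ be the set of doubles that contain a member of $A$. Note that
$|Y|\le2|A|$, and that no triple in $B$ contains a member of $A$. We define a
vector $f$, indexed by blocks, as the sum of the following vectors:
\begin{itemize}
\item the vector $f_0$ that is $14$ on every single and $28$ on every double;
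\item for each double in $Y$, a vector $y$ that is $7$ on this double and $-7$
  on its two singles;
\item for each triple in $B$, a vector $z$ that is $15$ on this triple, $-9$
  on its two doubles, and $-6,3,-6$ on its three singles.
\end{itemize}
Then $f$ vanishes outside $H$, and its entries on the blocks containing any
given position add up to $70$. Therefore
\[
  2r-\sum_{e\in H}\ell(e)^2
  =\sum_{e\in H}\Bigl(\frac{2f(e)\ell(e)}{70}-\ell(e)^2\Bigr)
  \le\frac{\|f\|^2}{4900}.
\]

We have $\|f_0\|^2=980N$, $\langle f_0,y\rangle=0$,
$\langle f_0,z\rangle=-630$, $\|y\|^2=147$ and $\|z\|^2=468$. Two overlapping
$y$'s have inner product $49$. Two $z$'s that overlap in two positions, or in
one, have inner product $45$, or $36$. A $y$ and a $z$ overlap in at most one
position, at an end of the triple, and then have inner product $42$. Since
triples in $B$ avoid $A$, no $y$ or $z$ is overlapped on the same side by both
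a $y$ and a $z$. So, in the Gram matrix of the $y$'s and $z$'s, the row of a
$y$ sums to at most $147+2\cdot49=245$, and the row of a $z$ to at most
$468+2(45+36)=630$. This gives
\[
  \frac{\|f\|^2}{4900}\le\frac{980N-1260|B|+630|B|+245|Y|}{4900}
  \le\frac N5+\frac{|A|}{10}-\frac{9|B|}{70}.
\]
Adding $\mu|H|=\mu(2N-|A|+|B|)$ and using the range of $\mu$ completes the
proof.
\end{proof}

Let $R_k=U(1)-U(k)$, and let $m_k$ be the number of edges $e$ with
$e^*\subseteq\{1,\ldots,k\}$. Note that $m_k$ is at least the number of edges
induced by $\{1,\ldots,k\}$.

\begin{lemma}\label{lem:interval}
For $i\le j$, the quantities $N=j-i$, $m=m_j-m_i$ and $r=R_j-R_i$ satisfy
\[
  N\ \ge\ \max\Bigl\{\frac m3,\ \frac{9m+70r}{32},\ \frac{m+10r}{4},\ 4r\Bigr\}-O(1).
\]
\end{lemma}

\begin{proof}
Clearly $m\le3N$, so we may assume $N\ge7$. For this proof, reset all gaps
other than $g_i,\ldots,g_{j-1}$ to zero, and let $\ell(e)$ be the sum of the
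gaps spanned by the pair $e$. For an edge, $\ell(e)$ is at most its current
$I(e)$, so
\begin{equation}\label{eq:energy}
  \sum_{e\in E}\ell(e)^2\le\sum_{e\in E}\ell(e)I(e)
  =\sum_kg_k\sum_{e\text{ spans }k}I(e)=r .
\end{equation}
Next, let $\psi\ge0$ be convex on $[0,\infty)$ with $\psi(0)=0$, and put
$D_k=\psi(g_k+g_{k+1})-\psi(g_k)-\psi(g_{k+1})\ge0$. Convexity and induction
on $b$ give
$\psi(g_a+\cdots+g_b)\ge\sum_{k=a}^b\psi(g_k)+\sum_{k=a}^{b-1}D_k$. Since $G$
is 2-connected, every gap is spanned by at least two edges, and every two
consecutive gaps are spanned by a common edge. Hence
\begin{equation}\label{eq:convex}
  \sum_{e\in E}\psi(\ell(e))\ge2\sum_k\psi(g_k)+\sum_kD_k
  \ge\sum_{k=i}^{j-2}\psi(g_k+g_{k+1}).
\end{equation}
With $\psi(x)=x^2\ge x-\frac14$, these two inequalities give
$r\ge2r-N/4-O(1)$, which is the fourth bound.

For the other two bounds, write $x_+=\max\{x,0\}$. There are $m+O(1)$ edges
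with $e^*\subseteq\{i,\ldots,j\}$, and $\ell(e^*)\le\ell(e)$. Thus, by
\eqref{eq:energy},
\[
  \mu m+r\le2r+\mu m-\sum_{e\in E}\ell(e)^2
  \le2r+\sum_{p}\bigl(\mu-\ell(p)^2\bigr)_+
        -\sum_{e\in E}\bigl(\ell(e)^2-\mu\bigr)_++O(1),
\]
where $p$ ranges over the short pairs in $\{i,\ldots,j\}$. Apply
\eqref{eq:convex} to the last sum, and close $g_i,\ldots,g_{j-1}$ into a cycle.
Closing the cycle adds three blocks, so up to $O(1)$ we obtain the left-hand
side of Lemma~\ref{lem:cyclic}. Therefore
$\mu m+r\le(2\mu+\frac15)N+O(1)$. Now take $\mu=\frac9{70}$ and
$\mu=\frac1{10}$.
\end{proof}

\subsection{The Upper Bound}

\begin{theorem}\label{thm:walk}
In any 2-connected planar graph with $n$ vertices, and hence in any $n$-vertex
convex subdivision, a random walk goes from $s$ to $t$ in at most
$\frac{96}{181}n^2+O(n)$ expected steps.
\end{theorem}

\begin{proof}
The degrees of $1,\ldots,k$ add up to at most $2m_k$ plus the number of edges
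spanning gap $k$. Hence the hitting time is
\[
  \sum_kg_k\sum_{v\le k}\deg(v)\le2\sum_kg_km_k+\sum_{e\in E}I(e)
  \le2\sum_kg_km_k+3n .
\]
Put $R=R_n\le n$ and $h_\kappa=\max_k(m_k-\kappa R_k)$, and let $i_\kappa$ be
the first index attaining this maximum. Since $R_k$ is non-decreasing,
$i_{42}\le i_{10}\le i_6$. Apply the four bounds of Lemma~\ref{lem:interval},
in order, to the intervals $[1,i_{42}]$, $[i_{42},i_{10}]$, $[i_{10},i_6]$ and
$[i_6,n]$. Their sum is
\begin{equation}\label{eq:budget}
  \frac{5h_{42}+3h_{10}+24h_6}{96}+4R\le n+O(1).
\end{equation}
For $x\in[R_k,R_{k+1}]$ we have $m_k\le h_\kappa+\kappa x$ for every $\kappa$.
Therefore
\begin{align*}
  \sum_kg_km_k
  &\le\int_0^{5R/32}(h_{42}+42x)\,dx+\int_{5R/32}^{R/4}(h_{10}+10x)\,dx
      +\int_{R/4}^R(h_6+6x)\,dx\\
  &=\frac{5h_{42}+3h_{10}+24h_6}{32}\,R+\frac{225}{64}R^2
  \ \le\ 3nR-\frac{543}{64}R^2+O(n),
\end{align*}
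by \eqref{eq:budget}. Finally, $3nR-\frac{543}{64}R^2\le\frac{48}{181}n^2$ for
every $R$.
\end{proof}

\subsection{A Matching Example}

Let $n$ be large, and put $n_1=\lfloor70n/181\rfloor$ and
$n_2=\lfloor85n/181\rfloor$. The graph $G_n$ has vertices $v_1,\ldots,v_n=t$
and the following edges: $v_iv_{i+2}$ for all $i$; $v_iv_{i+3}$ for
$i+3\le n_1$; and $v_iv_{i+1}$ whenever $i\le n_2$ or $n-i$ is odd. It is the
cube of a path, followed by the square of a path, followed by a ladder. We
draw it as a convex subdivision in Section~\ref{sec:bound}.

\begin{lemma}\label{lem:example}
A random walk on $G_n$ takes $\frac{96}{181}n^2+O(n)$ expected steps to go
from $v_1$ to a neighbour of $t$.
\end{lemma}

\begin{proof}
Define $W$ by $W(t)=0$ and the following differences $W(v_i)-W(v_{i+1})$. The
difference is $\frac1{14}$ for $i<n_1$ and $\frac15$ for $n_1\le i\le n_2$. For
$i>n_2$, it is $0$ if $v_iv_{i+1}$ is an edge and $\frac12$ otherwise. Let
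$I_i$ be the sum of $W(v_a)-W(v_b)$ over the edges $v_av_b$ with $a\le i<b$.
Then $I_i=1$, except for $O(1)$ indices near $1,n_1,n_2,n$, where $I_i=O(1)$.

Let $h(v)$ be the expected time from $v$ to $t$. It satisfies
$\sum_{u\in N(v)}(h(v)-h(u))=\deg(v)$ for $v\ne t$, and it changes by $O(n)$
along each edge. Summation by parts gives
\[
  \sum_v\deg(v)W(v)=\sum_iI_i\,\bigl(h(v_i)-h(v_{i+1})\bigr)=h(v_1)+O(n).
\]
In units of $n/181$, the three parts of $G_n$ have $70$, $15$ and $96$
vertices. Their degrees are $6$, $4$ and $3$, and on them $W$ falls linearly
from $32$ to $27$, from $27$ to $24$, and from $24$ to $0$. Up to $O(n)$, the
left-hand side is thus
\[
  \bigl(70\cdot6\cdot29.5+15\cdot4\cdot25.5+96\cdot3\cdot12\bigr)\frac{n^2}{181^2}
  =\frac{96}{181}n^2 .
\]
Stopping at a neighbour of $t$ saves only $O(n)$ expected steps.
\end{proof}

\section{A Lower Bound for Any Algorithm}

In this section we show that a memoryless algorithm either needs
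$(1-o(1))n^2$ steps or imitates a random walk on some drawing of $G_n$. We fix
$\A$ and $t$, and write $p(v,u)$ for the probability of a move from $v$ to
$u$; this also depends on $N(v)$, which will be clear from the context. All
the lemmas about $\A$ are proved under the following assumption:
\begin{equation}\label{eq:fast}\tag{$*$}
  \text{there is a $\gamma<1$ such that $T_\A(n)\le\gamma n^2$ for infinitely many $n$.}
\end{equation}

The outline is as follows. We first show that $\A$ has no drift along straight
paths, and deduce that no path can be much easier to follow in one direction
than in the other. Next we show that $\A$ uses all three edges of certain
T-junctions, which lets us attach an arbitrary vertex to a test path.
Comparing many such tests, we find a region in which $\A$ is almost a random
walk with edge weights. Finally, Ramsey theory gives a drawing of $G_n$ in
this region on which all the weights are almost equal.

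\subsection{Markov Chains on Segments}

A line or segment is \emph{oblique} if its supporting line misses $t$, and
\emph{forward} means counterclockwise around $t$. A \emph{corner} of a polygon
is a vertex with angle less than $180^\circ$. Three points $u,v,w$ form a
\emph{bend} if $t,u,v,w$, in this order, bound a convex polygon in which
$t,u,w$ are corners. A vertex of degree 2 is \emph{plain} if it is the middle
of a bend formed with its neighbours. In particular, a vertex of degree 2 with
oblique edges is plain if these edges are collinear, or if they lie on a
convex polygon with corner $t$.

Suppose that $w$ and $t$ are adjacent corners of the outer polygon, both of
degree 2. To \emph{bulge} $wt$ is to replace it by a path $w,x,t$, with $x$
just outside its midpoint. The result is a convex subdivision with a new
oblique edge $wx$. We also use the \emph{pinwheel} of
Figure~\ref{fig:main}.a, which consists of the squares $[-1,1]^2$ and
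$[-2,2]^2$, edges from $t=(0,0)$ to the inner corners, and four \emph{spokes}:
the segment from $(1,1)$ to $w_1=(1,2)$ and its rotations about $t$. On each
spoke, forward means outward.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}[scale=0.8]
  \draw (-2,-2) rectangle (2,2);
  \draw (-1,-1) rectangle (1,1);
  \draw (-1,-1)--(1,1) (-1,1)--(1,-1);
  \draw[very thick] (1,1)--(1,2) (-1,1)--(-2,1) (-1,-1)--(-1,-2) (1,-1)--(2,-1);
  \fill (0,0) circle (2pt); \node at (0.4,0) {$t$};
  \node[above] at (1,2) {$w_1$}; \node[left] at (-2,1) {$w_2$};
  \node[below] at (-1,-2) {$w_3$}; \node[right] at (2,-1) {$w_4$};
\end{tikzpicture}
&
\begin{tikzpicture}
  \draw (-3.4,-0.4)--(0,3)--(3.4,-0.4);
  \draw (-2,1)--(1,2) (-1,2)--(2,1);
  \foreach \x/\y in {-3/0,0/3,3/0,-2/1,1/2,-1/2,2/1,0/1.6667}
    \fill (\x,\y) circle (1.6pt);
  \node[above left] at (-3,0) {$a$}; \node[above] at (0,3) {$q$};
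  \node[above right] at (3,0) {$b$}; \node[above left] at (-2,1) {$x$};
  \node[above right] at (1,2) {$x'$}; \node[above left] at (-1,2) {$x_1$};
  \node[above right] at (2,1) {$x_2$}; \node[below] at (0,1.6667) {$z$};
\end{tikzpicture}\\
(a)&(b)
\end{tabular}
\caption{(a) The pinwheel. (b) Two chords near a corner; $t$ lies below.}
\label{fig:main}
\end{figure}

\begin{lemma}\label{lem:string}
Every oblique segment $\sigma$ has a \emph{bias} $q(\sigma)\in[0,1]$ with the
following property. For every $k$, there is a path $x_0,\ldots,x_k$ along the
interior of $\sigma$ such that, at each inner vertex of the path, $\A$ moves
forward with a probability within $k^{-4}$ of $q(\sigma)$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $j$ equal intervals. Colour each triple of interior points of
$\sigma$ by the interval containing the probability of a forward move from the
middle point, when the other two are its only neighbours. Ramsey's theorem
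gives $j$ points all of whose triples have the same colour. Let $q(\sigma)$ be
a limit point of the corresponding intervals as $j\to\infty$.
\end{proof}

We fix one bias for each segment, and call such a path a \emph{string} of
length $k$. To \emph{put} a string on an edge is to subdivide the edge at its
vertices. The packet \emph{traverses} a string when it travels along it from
one end to the other. Most of our contradictions to \eqref{eq:fast} come from
the next lemma.

\begin{lemma}\label{lem:barrier}
It is impossible to have, for every large $n$, an $n$-vertex convex
subdivision with a string of length $k=n-o(n)$ and a source that is not an
inner vertex of the string, such that
\begin{enumerate}
\item the bias of the string, in the direction from $x_0$ to $x_k$, is at most
  $\frac12$, and
\item with probability $1-o(1)$, the packet does not reach $t$ within $n^3$
  steps without first traversing the string from $x_0$ to $x_k$.
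\end{enumerate}
\end{lemma}

\begin{proof}
Concatenate the excursions of the packet from $x_0$ into the string, up to the
first traversal. With probability $1-o(1)$, the first $n^3$ steps of this
process can be coupled to stay behind, or level with, a symmetric walk on
$\{0,\ldots,k\}$ that starts and is reflected at $0$. The time $\tau$ at which
that walk reaches $k$ has $\EXP\{\tau\}=k^2$ and $\EXP\{\tau^2\}=O(k^4)$. So
the routing time is at least $\tau$ outside an event of probability $o(1)$. By
the Cauchy--Schwarz inequality, its expectation is at least $(1-o(1))n^2$,
contrary to \eqref{eq:fast}.
\end{proof}

\begin{lemma}\label{lem:nodrift}
Every oblique segment has bias $\frac12$.
\end{lemma}

\begin{proof}
We first show that, if $u,v,w$ is a bend in forward order and
$q(uv)>\frac12$, then $q(vw)>\frac12$. Take the polygon $t,u,v,w$, put a
string of length $\lfloor\sqrt n\rfloor$ on $uv$, put the remaining vertices
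in a string on $vw$, and start at $v$. Each attempt to traverse the first
string backward succeeds with probability $e^{-\Omega(\sqrt n)}$. Thus
$q(vw)\le\frac12$ would contradict Lemma~\ref{lem:barrier}.

Now suppose $q(\sigma)>\frac12$, and let $\sigma'$ be any oblique segment.
Take a circle centred at $t$ that misses the lines of $\sigma$ and $\sigma'$.
Follow $\sigma$ forward, continue along a tangent to the circle, go forward
around the circle on a circumscribed polygonal line, leave on a tangent
through the rear end of $\sigma'$, and follow $\sigma'$. This route always has
$t$ on its left and turns only left. If we subdivide the part between $\sigma$
and $\sigma'$ finely, then every three consecutive vertices form a bend. Hence
$q(\sigma')>\frac12$.

In particular, all four spokes of the pinwheel are biased outward. With
strings of length $\Omega(n)$ on all of them, a packet starting on the outer
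square needs $e^{\Omega(n)}$ expected steps, contrary to \eqref{eq:fast}. The
case $q(\sigma)<\frac12$ is the mirror image.
\end{proof}

\begin{lemma}\label{lem:delta}
There is a $\delta>0$ such that both moves from any plain vertex have
probability at least $\delta$.
\end{lemma}

\begin{proof}
Otherwise, for every $n$ there is a bend $u,v,w$ with $p(v,u)\le n^{-4}$. Take
the polygon $t,u,v,w$, bulge $wt$, put the remaining vertices in a string on
the new edge at $w$, and start at $v$. With probability at least $1-1/n$, the
move from $v$ to $u$ does not occur in the first $n^3$ steps. This contradicts
Lemma~\ref{lem:barrier}.
\end{proof}

\subsection{Probes}

A \emph{probe} is a convex subdivision together with a path
$v_0,\ldots,v_{k+1}$ that avoids $t$, called the \emph{track}, such that
\begin{enumerate}
\item $v_0,t,v_{k+1}$ are consecutive vertices of the outer polygon, and are
  corners of degree 2; and
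\item every edge at $v_1,\ldots,v_k$ that is not on the track is the first
  edge of a path $v_i,y,z$, where $y$ is plain and neither $y$ nor $z$ is on
  the track.
\end{enumerate}
The second condition lets us turn the side edges into near dead ends without
changing what $\A$ sees on the track. Define
\[
  P_\to=\prod_{i=1}^kp(v_i,v_{i+1}),\qquad
  P_\gets=\prod_{i=1}^kp(v_i,v_{i-1}).
\]

\begin{lemma}\label{lem:probe}
There is a constant $K$ such that $P_\to\le KP_\gets$ and
$P_\gets\le KP_\to$ in every probe. In particular, if one of the products
vanishes, then so does the other.
\end{lemma}

\begin{proof}
Choose $\zeta\in(0,1)$ with $(1-\zeta)^2/(1+\zeta)>\gamma$, and let
$K=\delta^{-4}\zeta^{-2}$. By symmetry, it suffices to rule out a probe with
$P_\to>KP_\gets$.

Put a string of length $L$ on each of the edges $yz$ in the second condition.
By Lemmas~\ref{lem:nodrift} and~\ref{lem:delta}, an excursion from $v_i$
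through $y$ returns to $v_i$ without traversing this string with probability
$1-O(1/L)$. Let $\alpha$ be the probability of reaching $v_{k+1}$ before $v_0$
from $v_1$, and let $\beta$ be the probability of reaching $v_0$ before
$v_{k+1}$ from $v_k$.

As $L\to\infty$, the transition probabilities of the packet, observed only on
the track, converge to those of the chain in which each move off the track is
replaced by staying put. Let $M$ be the transition matrix of that chain,
restricted to $v_1,\ldots,v_k$. Since $P_\to>0$, the chain is absorbed at an
end of the track, so $I-M$ is invertible. Since $M$ is tridiagonal, Cramer's
rule shows that $\alpha\to P_\to/\det(I-M)$ and
$\beta\to P_\gets/\det(I-M)$. We can therefore fix $L$ so that
$\alpha>K\beta$.

Now bulge both edges at $t$. Put a string of length $\lfloor\zeta n\rfloor$ on
the new edge at $v_0$, and the remaining vertices in a string of length
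$b=(1-\zeta)n-O(1)$ on the new edge at $v_{k+1}$. Start at the end $x_0$ of
the second string next to $v_{k+1}$, and stop at its other end or at $t$. If
$\beta=0$, the packet has to traverse this string, which takes at least
$(1-o(1))b^2>\gamma n^2$ expected steps. So assume $\beta>0$. By
\eqref{eq:fast}, the packet cannot be trapped forever between $v_0$ and
$v_{k+1}$.

Ignore the time spent strictly between $v_0$ and $v_{k+1}$. What remains is a
chain on a path, in which $v_0$ and $v_{k+1}$ are adjacent, so it is a walk
with edge conductances. Scale these to be $1+o(1)$ on the second string. The
two strings are linked through four vertices: an end of the first string,
$v_0$, $v_{k+1}$ and $x_0$. Across these, the conductance is multiplied by at
least $\delta$, $\delta\alpha$, $\delta/\beta$ and $\delta$. The first string
therefore has resistance at least
$(1-o(1))\delta^4K\zeta n\ge(1-o(1))b/\zeta$.

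A unit current from $x_0$ to the stopping vertices thus has voltage at least
$(1-o(1))b/(1+\zeta)$ at $x_0$, and this voltage falls almost linearly to zero
along the second string. The expected number of visits to a vertex is its
voltage times its total conductance. So the expected time spent on the second
string is at least $(1-o(1))b^2/(1+\zeta)>\gamma n^2$ for all large $n$,
contrary to \eqref{eq:fast}.
\end{proof}

\subsection{Forks}

Let $l$ and $m$ be oblique lines that cross at $x$. One of their four
quadrants contains $t$, and it is bounded by a ray of $l$ and a ray of $m$. A
\emph{fork} of \emph{shape} $(l,m)$ is a vertex at $x$ with three edges: the
\emph{stem} on this ray of $l$, the \emph{branch} on this ray of $m$, and the
\emph{tip} on the other ray of $l$. Thus, a T-junction of oblique edges is a
fork if its third edge lies on $t$'s side of the line through the other two.
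To \emph{shorten} a fork is to subdivide its three edges close to $x$.

\begin{lemma}\label{lem:fork}
For each shape, every fork of that shape with sufficiently short edges gives
positive probability to all three of its edges.
\end{lemma}

\begin{proof}
Two shapes $(l,m)$ and $(l',m)$, at distinct points $x$ and $x'$, \emph{face}
each other if the branch ray of each contains the other point. Every shape
faces some shape. Take short forks of two facing shapes, whose stems end at
$u,u'$, whose tips end at $r,r'$, and whose branches end at $y,y'$. The lines
$l$ and $l'$ touch the triangle $txx'$ only at $x$ and $x'$. Hence the polygon
$t,u,x,r,r',x',u'$, together with the path $x,y,y',x'$, is a convex
subdivision.

If $p(x,u)=0$, then a packet starting at $x$ can reach $t$ only through $u'$.
Bulging $u't$ and putting a string on the new edge at $u'$ contradicts
Lemma~\ref{lem:barrier}. So the stem of a short fork always has positive
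probability.

The subdivision is a probe with the track $u,x,r,r',x',u'$, and also with the
track $u,x,y,y',x',u'$. By Lemmas~\ref{lem:delta} and~\ref{lem:probe}, the tip
at $x$ has positive probability if and only if the tip at $x'$ does, and
likewise for the branches. The two forks can be varied independently. So
whether the tip, or the branch, has positive probability is the same for all
sufficiently short forks of one shape, and is the same for facing shapes. Any
two shapes with branch line $m$ each face one of two mutually facing shapes
placed far apart on $m$. The two answers therefore depend only on $m$.

Now let $m$ and $m'$ be oblique lines that cross at $z$. Take a convex polygon
with a corner at $t$ and with $z$ in its interior, whose boundary meets $m$
and $m'$ only in the interiors of oblique sides. (Make the two sides at $t$
short and choose the others generically.) Draw all of $m'$ inside the polygon,
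and the part of $m$ from $z$ to the boundary on $t$'s side of $m'$. This
creates four forks, which we shorten. One on the boundary and one at $z$ have
branch line $m$, and the other two have branch line $m'$. Consider two tracks
between the neighbours of $t$.
\begin{itemize}
\item The outer boundary passes three forks, each by its stem and tip. One has
  branch line $m$ and two have branch line $m'$. If tips had positive
  probability for $m'$ but not for $m$, then exactly one of $P_\to$ and
  $P_\gets$ would vanish.
\item The boundary of the inner face at $t$ passes three forks, each by its
  stem and branch. Two have branch line $m$ and one has branch line $m'$. If
  branches had positive probability for $m$ but not for $m'$, then again
  exactly one product would vanish.
\end{itemize}
Both are impossible by Lemma~\ref{lem:probe}. The roles of $m$ and $m'$ can be
exchanged, and parallel lines can be compared through a third line. So the two
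answers are the same for all shapes.

It remains to show that both answers are positive. In the pinwheel,
$w_1,\ldots,w_4$ are forks whose branches are the spokes and whose stems point
forward along the outer square. Shorten them. If branches had probability
zero, then the packet could never leave the outer square, however many
vertices we added to the inner square. So branches have positive probability.

Suppose that tips have probability zero, so that the packet cannot leave any
$w_i$ backward along the outer square. Put strings of length
$\lfloor n^{2/3}\rfloor$ on the spokes at $w_2,w_3,w_4$ and on the outer
square between $w_1$ and $w_2$. Put the remaining vertices in a string on the
spoke at $w_1$, and start at $w_1$. (None of these strings uses an edge
incident to a fork.) After each departure from $w_1$, and before the next
return, the packet traverses the long string with probability $\Omega(1/n)$,
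and reaches $w_2$ with probability $O(n^{-2/3})$. From each of $w_2,w_3,w_4$
it has a probability bounded away from zero of going directly on to the next
fork. So, from $w_2$, it traverses a short spoke before reaching $w_1$ with
probability $O(n^{-2/3})$. Altogether, it reaches $t$ without traversing the
long string with probability $O(n\cdot n^{-4/3})=o(1)$. This contradicts
Lemma~\ref{lem:barrier}.
\end{proof}

\subsection{Conductances}

Consider a convex polygon in which $t$ is a corner, and let $a$ and $b$ be
points on the two sides at another corner $q$, where both sides are oblique.
We describe the triangle $aqb$ in affine coordinates in which $a=(-1,0)$,
$q=(0,1)$ and $b=(1,0)$; the words left, right, up and down refer to these
coordinates. A \emph{chord} joins an interior point of $aq$ to an interior
point of $qb$. Note that $t$ lies strictly below the line of every chord. A
segment is \emph{flat} if it lies on a chord and in the interior of the
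triangle. A vertex is \emph{admissible} if all its edges are flat, it has
neighbours on both its left and its right, and its angle containing the
downward direction is at most $180^\circ$.

\begin{lemma}\label{lem:conductance}
For every $\eps>0$, there are such a triangle and a function $\varphi$ on its
flat segments, with $|\varphi|\le2\log(1/\delta)$, that have the following
property. If $v$ is an admissible vertex of degree $d$, with a left neighbour
$u$ and a right neighbour $w$, then $p(v,u)$ and $p(v,w)$ are positive and
\[
  \Bigl|\log\frac{p(v,w)}{p(v,u)}-\bigl(\varphi(vw)-\varphi(uv)\bigr)\Bigr|
  \le(d+3)\eps .
\]
\end{lemma}

\begin{proof}
\emph{Choosing the triangle.}
Let $N\ge2\eps^{-1}\log K$, and take a convex polygon with corners
$t,q_0,q_1,\ldots,q_{N+1}$. On its boundary, place vertices $a_i$ and $b_i$
just before and just after $q_i$, for $1\le i\le N$. A \emph{test} at $q_i$ is
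a probe with $P_\to,P_\gets>0$ that is obtained from this polygon by replacing
the path $a_i,q_i,b_i$ with a graph that lies in the triangle $a_iq_ib_i$ and
contains $a_i$ and $b_i$. Its \emph{value} is the sum of
$\log\bigl(p(v_j,v_{j+1})/p(v_j,v_{j-1})\bigr)$ over the track vertices in the
triangle. The polygon itself is a test at every $q_i$.

Convexity is a condition on individual angles. So, if we choose one test at
each of $q_1,\ldots,q_N$, then making all $N$ replacements at once gives a
probe. For this probe, $\log(P_\to/P_\gets)$ is the sum of the $N$ values, and
by Lemma~\ref{lem:probe} it lies in $[-\log K,\log K]$. The choices are
independent, so there is an $i$ such that
\begin{equation}\label{eq:osc}
  \text{the values of any two tests at $q_i$ differ by at most $\eps$.}
\end{equation}
We fix this $i$ and drop it from the notation. In the tests below, every fork
on the track is shortened enough for Lemma~\ref{lem:fork} to apply.

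\emph{Forks behave like plain vertices.}
Let $xx'$ be a chord, with $x$ on $aq$. Suppose that a track passes a
sufficiently short fork at $x$, whose branch lies on $xx'$, entering by the
stem. We claim that deleting the unused edge of the fork changes the term of
$x$ in the value by at most $\eps$.

Take a second chord $x_1x_2$, with $x_1$ between $x$ and $q$, and $x_2$
between $x'$ and $b$. It crosses $xx'$ at a point $z$ (see
Figure~\ref{fig:main}.b). For a track that leaves $x$ by the tip, use the test
consisting of the sides $aq$ and $qb$, the chord $x_1x_2$ and the segment
$xz$, with the track along the sides. Compare it with the test obtained by
deleting the interior of $xz$. For a track that leaves $x$ by the branch, use
the test consisting of the sides, the chord $xx'$ and the segment $zx_2$, with
the track through $a,x,z,x_2,b$. Compare it with the test obtained by deleting
the interior of the path $x,q,x'$. In each comparison, $x$ is the only track
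vertex whose neighbourhood changes, so the claim follows from \eqref{eq:osc}.
The same claim holds, by symmetry, for forks on $qb$.

\emph{Defining $\varphi$.}
For a flat segment $uv$, with $u$ on the left, the convex path $a,u,v,b$ is a
test. Let $\varphi(uv)$ be the sum of the terms of $a$ and $u$ in its value,
and let $\psi(uv)$ be the sum of the terms of $v$ and $b$. By
Lemma~\ref{lem:delta}, $|\varphi|\le2\log(1/\delta)$.

Suppose that $a,\ldots,u,v,b$ is any convex path in the triangle. It is also a
test, and its terms at $v$ and $b$ add up to $\psi(uv)$. By \eqref{eq:osc},
its terms from $a$ through $u$ add up to within $\eps$ of $\varphi(uv)$.
Symmetrically, in a convex path $a,u,v,\ldots,b$, the terms from $v$ through
$b$ add up to within $\eps$ of $\psi(uv)$.

\emph{Testing an admissible vertex.}
Draw the sides $aq$ and $qb$ and the edges at $v$. Extend each of these edges
in a straight line until it hits a side, keeping the neighbours of $v$ as
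vertices of degree 2. If the upward angle at $v$ exceeds $180^\circ$, delete
the part of $a,q,b$ between the ends of the two extended edges that bound this
angle. All other angles at $v$ are at most $180^\circ$, so we have a convex
subdivision. Shorten the forks, of which there are at most $d$. Let the track
go from $a$ up the side $aq$, along the extended edge through $u$ to $v$,
along the extended edge through $w$, and down the side $qb$ to $b$. This is a
probe.

Every inner vertex of the track other than $v$ is plain or is a short fork.
So, by Lemma~\ref{lem:probe}, $p(v,u)>0$ if and only if $p(v,w)>0$. This holds
for every left neighbour $u$ and right neighbour $w$, and some move from $v$
has positive probability. Hence all of them do, and our probe is a test.

Replacing the term of each fork by the term of the corresponding plain vertex
changes the value by at most $d\eps$. After this, the terms before $v$ add up
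to within $\eps$ of $\varphi(uv)$, and the terms after $v$ add up to within
$\eps$ of $\psi(vw)$. The value of our test is thus within $(d+2)\eps$ of
\[
  \varphi(uv)+\log\frac{p(v,w)}{p(v,u)}+\psi(vw).
\]
By \eqref{eq:osc}, it is also within $\eps$ of $\varphi(vw)+\psi(vw)$, the
value of the test $a,v,w,b$. The lemma follows.
\end{proof}

\subsection{The Lower Bound}
\label{sec:bound}

We now need a drawing of $G_n$ on which $\varphi$ is nearly constant. Not
every point configuration can be found in one colour when pairs of points are
coloured \cite{nv94}, so the drawing must be chosen with some care. Point sets
here are finite, are in general position, and have distinct $x$-coordinates. A
set is \emph{decomposable} if it is a single point, or if it splits into
decomposable sets $Q_1$ and $Q_2$ such that $Q_1$ is to the left of $Q_2$,
every line through two points of $Q_1$ passes below $Q_2$, and every line
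through two points of $Q_2$ passes above $Q_1$.

\begin{lemma}[Balko \etal\ {\cite[Theorem~7]{bklp}}]\label{lem:ramsey}
For every decomposable set $Q$ and every $r$, there is a point set $P$ with
the following property. For every $r$-colouring of the pairs of $P$, there is
a subset of $P$ whose pairs all have the same colour and which has the same
left-to-right order and the same orientations of triples as $Q$.
\end{lemma}

\begin{lemma}\label{lem:drawing}
The graph $G_n-t$ has a plane straight-line drawing on a decomposable set such
that
\begin{enumerate}
\item adding $t$ anywhere below all lines through two of the points gives a
  convex subdivision isomorphic to $G_n$; and
\item each of $v_1,\ldots,v_{n-3}$ has neighbours on its left and on its
  right, and has a downward angle less than $180^\circ$.
\end{enumerate}
These properties depend only on the left-to-right order and the orientations
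of triples.
\end{lemma}

\begin{proof}
Every ordered binary tree describes the splittings of some decomposable set,
whose points are its leaves: construct the sets for the two subtrees, flatten
them, and put the second far above and to the right of the first. For leaves
$u<v<w$, the point $v$ is below the segment $uw$ if the lowest common ancestor
of $u,v$ is deeper than that of $v,w$, and it is above $uw$ otherwise.

Let $k=n_1-2$. Start with a tree in which every left child is a leaf. Its
leaves form the upper chain of a convex polygon. Label them, from left to
right, by $v_k,\ldots,v_{n-1}$ in the order
\[
  \ldots,v_{k+3},\,v_{k+1},\,v_k,\,v_{k+2},\,v_{k+4},\ldots
\]
The edges of $G_n$ among these vertices are the edges of the chain and some
non-crossing diagonals, and $v_kv_{k+1}v_{k+2}$ is a face. The ends of the
chain are the two neighbours of $t$, so adding $t$ completes a convex polygon.

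For $i=k-1,\ldots,1$, it remains to place $v_i$ inside the face
$v_{i+1}v_{i+2}v_{i+3}$ and join it to the three corners. Let these corners be
the leaves $u<v<w$. We replace the leaf $v$ by two sibling leaves, $v$ and
$v_i$, which preserves the order and the orientations of the old points. If
$v$ is above $uw$, put $v_i$ on the right of $v$; then $v_i$ is above $uw$ and
below $vw$. If $v$ is below $uw$, put $v_i$ on the left of $v$; then $v_i$ is
below $uw$ and above $uv$. In both cases $v_i$ is inside the triangle. The
second property holds for inner vertices of the chain, and for vertices joined
to the corners of a triangle that contains them.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for every randomized memoryless
routing algorithm $\A$ and all sufficiently large $n$,
\[
  T_\A(n)\ge\tfrac{96}{181}\,n^2-Cn .
\]
If $\A$ uses a bounded number of random bits per step, then
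$T_\A(n)\ge(1-o(1))n^2$.
\end{theorem}

\begin{proof}
If \eqref{eq:fast} fails, then $T_\A(n)\ge(1-o(1))n^2$ and both statements
hold. So assume \eqref{eq:fast}, fix a large $n$, and let $\eps>0$. Take the
triangle and the function $\varphi$ from Lemma~\ref{lem:conductance}. Since
$\varphi$ is bounded, $\lfloor\varphi/\eps\rfloor$ takes a finite number $r$
of values. Apply Lemma~\ref{lem:ramsey} to $r$ and the set from
Lemma~\ref{lem:drawing}, to obtain a set $P$.

Shrink $P$ horizontally, shrink it much more vertically, and translate it near
the point $(0,\frac12)$ of the triangle. This preserves order and
orientations, and makes every segment between two of its points flat. Colour
these segments by $\lfloor\varphi/\eps\rfloor$. We obtain a drawing of $G_n-t$
on whose edges $\varphi$ varies by at most $\eps$. Since $t$ is below every
chord, adding $t$ gives a convex subdivision isomorphic to $G_n$, in which
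$v_1,\ldots,v_{n-3}$ are admissible.

All degrees in $G_n$ are at most 6. By Lemma~\ref{lem:conductance}, at each of
$v_1,\ldots,v_{n-3}$, the probabilities of a move to the left and a move to
the right differ by a factor of at most $e^{10\eps}$. Any two moves therefore
have probabilities within a factor of $e^{20\eps}$. As $\eps\to0$, the
transition probabilities of $\A$ on these drawings converge to those of a
random walk on $G_n$, at all vertices other than $t$ and its neighbours. The
expected time from $v_1$ to a neighbour of $t$ converges as well, and
Lemma~\ref{lem:example} gives the first statement.

Finally, the ladder of $G_n$ contains a vertex of degree 3 that is not
adjacent to $t$. We have just shown that, under \eqref{eq:fast}, $\A$ uses
probabilities arbitrarily close to $\frac13$. With at most $b$ random bits per
step, all its probabilities are multiples of $2^{-b}$, so this is impossible.
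Thus \eqref{eq:fast} fails for such an algorithm, which is the second
statement.
\end{proof}

\section{Conclusions}

The best worst-case time for memoryless routing in convex subdivisions is
$\frac{96}{181}n^2+O(n)$, and a random walk achieves it. With a bounded number
of random bits per step, the best time is $(1+o(1))n^2$, and
\textsc{Slit-Compass} achieves it with one bit. Our lower bound uses the fact
that a single algorithm must serve subdivisions of all sizes, and that it sees
only the neighbours of the current vertex. This suggests two questions.

\begin{op}
Can a memoryless algorithm that is told $n$ achieve a leading constant smaller
than $\frac{96}{181}$?
\end{op}

\begin{op}
What is the optimal constant for memoryless algorithms that see all vertices
and edges within a fixed number $k\ge2$ of hops of the packet?
\end{op}

\end{document}
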